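\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{The charmonium fraction of $X(3872)$ is fixed by meson-meson scattering\\ in a local unquenched quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unquenched models that reproduce the mass of $X(3872)$ give it a $c\bar c$ fraction anywhere from a few percent to 70\%, and this fraction is usually regarded as inaccessible to scattering data. We prove that it is determined exactly by the on-shell meson-meson $S$ matrix when the interactions are local, pair creation has finite range, and the $c\bar c$ channel is confining. Given the forces beyond an arbitrarily large radius, the $S$ matrix on any energy interval above the thresholds fixes the whole Hamiltonian inside that radius, including the $c\bar c$ potential and the pair-creation vertex. No weak-binding expansion, range correction or assumed form factor enters. Finitely many data of finite precision fix the fraction to any prescribed accuracy. Under stated conditions, the string tension and the probability of a hidden-color component are determined as well. The results are uniqueness and stability theorems; no fit to data is made.
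\end{abstract}

\maketitle

\section{Introduction}

Since its discovery by Belle~\cite{Belle}, $X(3872)$ has been the main test of how a quark-model level mixes with a two-meson continuum. Its quantum numbers are those of $\chi_{c1}(2P)$, while its mass nearly coincides with the $D^0\bar D^{*0}$ threshold. The central quantity is the probability $Z$ of its $c\bar c$ component.

One way to obtain $Z$ is to choose a Hamiltonian and solve it~\cite{Kalashnikova,Ortega,Ferretti}. Tan and Ping~\cite{TanPing} used a damped $^3P_0$ operator, adjusted the charm-sector parameters to the masses, and found $Z=69.5\%$. In the diabatic or Born-Oppenheimer form of the model the channels are coupled by local potentials~\cite{Bruschini}. In that framework Brambilla {\em et al.} recently found $Z\simeq3\%$, with potentials that are partly taken from the lattice and partly modeled~\cite{Brambilla}.

The other way is to infer $Z$ from scattering. Weinberg's relation~\cite{Weinberg} has corrections of order $\kappa_X R$, where $\kappa_X$ is the binding momentum and $R$ the range of the forces~\cite{Kinugawa}. For $X(3872)$ these can be as large as $Z$ itself. Li {\em et al.} reduced them by using the phase shift, at the price of neglecting the non-pole term of the Low equation~\cite{Li}. With that formula Ji {\em et al.} obtained $1-Z=0.97(2)$~\cite{Ji}.

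The known exact statements are more limited. The residue at the pole fixes the probability outside the range of the forces~\cite{Bruns}, and the full probability can be computed from the off-shell amplitude~\cite{Sekihara}. Hamiltonians with the same on-shell amplitude can have different $Z$~\cite{Ekstein,Nagahiro}. Multichannel inverse scattering theory~\cite{NewtonJost,Baye} does not settle the question for local potentials either. It deals with channels that open at some energy, and a confined channel~\cite{DHM} never opens.

In this work we show that confinement supplies the missing information. The level density of a confined pair grows faster than that of any system of finite size. The $c\bar c$ channel can therefore be separated from the meson-meson amplitude and reconstructed as if it were open. To our knowledge this is the first result that determines $Z$ exactly from on-shell data while leaving all short-range potentials arbitrary. Counting zeros to prove uniqueness is an idea familiar from inverse spectral problems with partial data~\cite{HL}, and Lemma~\ref{products} below adapts Simon's method~\cite{Simon}.

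Section~\ref{model} defines the model and proves two lemmas. Section~\ref{vertex} relates it to the $^3P_0$ operator, and Sec.~\ref{uqm} derives its $S$ matrix. The results are proved and discussed in Sec.~\ref{results}, and Sec.~\ref{summary} is a summary.

\section{Quark model and boundary matrix}\label{model}

\subsection{Hamiltonian}

Channel $0$ is $c\bar c(^3P_1)$, with all its radial excitations. Channels $1,\dots,N$ are the meson pairs, for example neutral and charged $D\bar D^*$ in $S$ and $D$ waves, $D^*\bar D^*$ and $D_s^{(*)}\bar D_s^*$. The subscript $o$ denotes the block of meson channels. The reduced radial wave function $\psi=(\psi_0,\psi_o)$ vanishes at $r=0$, and
\begin{equation}
H=-C\frac{d^2}{dr^2}+V(r),\qquad C={\rm diag}\Big(\frac1{2\mu_i}\Big),\qquad
V={\rm diag}\Big(\frac{l_i(l_i+1)}{2\mu_ir^2}\Big)+Q(r).
\label{H}
\end{equation}
The matrix $Q$ is real and symmetric. The vector $g$ with components $g_j=Q_{j0}$, $j\ge1$, is the pair-creation vertex. We assume that there is a radius $R$, as large as one likes, with the following properties.
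\begin{itemize}
\item[(A1)] For $r\le R$, $|Q_{ij}(r)|\le K/r$ with some constant $K$.
\item[(A2)] For $r>R$, $g=0$, and $U=V_{00}$ is locally bounded and tends to $+\infty$.
\item[(A3)] For $r>R$, $Q_{jk}=T_j\delta_{jk}+W_{jk}(r)$ for $j,k\ge1$. The $T_j$ are the thresholds, and $W$ is bounded and integrable.
\end{itemize}
Color-Coulomb terms, linear or quadratic confinement, and Yukawa tails with tensor coupling are all allowed. We call $\mu_i$, $l_i$, $T_j$ and the functions $U$, $W$ on $r>R$ the {\em exterior data}. Inside $R$, no shape or sign is assumed for any entry of $Q$.

The state $X(3872)$ is a nondegenerate normalized eigenstate with energy $E_X$ below the lowest threshold. Its probability fractions are
\begin{equation}
P_i=\int_0^\infty|\psi_i|^2dr,\qquad Z=P_0 .
\end{equation}
Throughout, $c$ denotes a positive constant that may change from line to line, and equalities between potentials hold almost everywhere.

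\subsection{Boundary matrix}

Hardy's inequality $\|\eta/r\|\le2\|\eta'\|$ shows that any matrix $q$ obeying a bound of the form (A1) satisfies
\begin{equation}
\Big|\int_0^R\eta^Tq\,\psi\,dr\Big|\le c\,\|\eta'\|\,\|\psi\| .
\label{hardy}
\end{equation}
Thus $H$ is defined by its quadratic form. So is $H_R$, its restriction to $(0,R)$ with $\psi(R)=0$. Fix $E_0$ below the spectrum of $H_R$. By Eq.~(\ref{hardy}) and the min-max principle, the eigenvalues of $H_R$ obey $e_n-E_0\ge cn^2$.

For $E\ne e_n$, let $\Phi(r,E)$ be the matrix solution of the Schr\"odinger equation on $(0,R)$ that vanishes at the origin, has finite kinetic energy, and satisfies $\Phi(R)=1$. The boundary matrix $M(E)=C\Phi'(R,E)$ is essentially the inverse of Wigner's $R$ matrix~\cite{Wigner}. Green's identity shows that $M$ is symmetric, and
\begin{align}
\Phi(E)&=\Phi(E_0)+(E-E_0)(H_R-E)^{-1}\Phi(E_0),\nonumber\\
M(E)&=M(E_0)-(E-E_0)\int_0^R\Phi(E_0)^T\Phi(E)\,dr .
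\label{resolvent}
\end{align}
For a second potential $\tilde V$ with the same $\mu_i$ and $l_i$, it gives
\begin{equation}
M-\tilde M=\int_0^R\tilde\Phi^T(V-\tilde V)\Phi\,dr .
\label{green}
\end{equation}
In particular, a variation $\delta V=q$ produces $\delta M=\int_0^R\Phi^Tq\,\Phi\,dr$.

Let ${\cal E}$ be the ring of entire functions bounded by $c\exp(c\sqrt{|E|})$, and let ${\cal F}$ be the field of their quotients. By Jensen's formula, a nonzero member of ${\cal E}$ has $O(\sqrt\Lambda)$ zeros in $|E|\le\Lambda$.

Every entry $f$ of $M$ or $\delta M$ belongs to ${\cal F}$. Indeed, $\Pi(E)=\prod_n[1-(E-E_0)/(e_n-E_0)]$ lies in ${\cal E}$. By Eq.~(\ref{resolvent}), $\Pi^2f$ is entire, and $|f|$ is at most a constant times a power of $(1+|E|)^2/|{\rm Im}\,E|$. The function $\log|\Pi^2f|$ is subharmonic, and the averages of $\log(1/|{\rm Im}\,E|)$ over unit discs are bounded above. Averaging over unit discs therefore gives $\Pi^2f\in{\cal E}$.

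\subsection{The confined channel}

On $r>R$ the equation $-\chi''/2\mu_0+U\chi=E\chi$ has one square-integrable solution, up to a factor. Define
\begin{equation}
m(E)=\frac{\chi'(R,E)}{2\mu_0\,\chi(R,E)} .
\end{equation}
This function is meromorphic. Its poles are the levels of the potential $U$ with a wall at $R$. Let $n_0(\Lambda)$ be the number of these levels below $\Lambda$.

\begin{lemma}\label{transc}
If $\sum_{k=0}^d a_k(E)\,m(E)^k\equiv0$ with $a_k\in{\cal F}$, then all $a_k\equiv0$.
\end{lemma}

\begin{proof}
A second wall at $R+L$ raises the levels, so for large $\Lambda$
\begin{equation}
n_0(\Lambda)\ge\frac L\pi\sqrt{2\mu_0\Big(\Lambda-\sup_{(R,R+L)}U\Big)}-1 .
\label{count}
\end{equation}
Since $L$ is arbitrary, $n_0(\Lambda)/\sqrt\Lambda\to\infty$.

Clear denominators so that $a_k\in{\cal E}$, and suppose that $a_d\not\equiv0$. Then $d\ge1$, and division by $m^d$ shows that $a_d$ vanishes at every pole of $m$. This is more zeros than a nonzero member of ${\cal E}$ can have.
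\end{proof}

The lemma is special to confinement. For an ordinary $S$-wave channel with threshold $T$ and no force beyond $R$, one has the algebraic relation $m^2=(T-E)/2\mu$.

\subsection{Recovering the potential from the boundary matrix}

We next need a uniqueness statement of Borg-Marchenko type. The reduced masses differ, which prevents a direct appeal to the usual theorem (see Ref.~\cite{Rakesh} for related two-speed problems). We therefore give a proof along the lines of Ref.~\cite{Simon}.

\begin{lemma}\label{products}
Let $V$ and $\tilde V$ obey (A1), possibly with $\tilde V=V$, and let $|q_{ij}|\le c/r$. If
\begin{equation}
I(\kappa)=\int_0^R\tilde\Phi^Tq\,\Phi\,dr=0\qquad\text{at }E=-\kappa^2
\end{equation}
for all large $\kappa$, then $q=0$.
\end{lemma}

\begin{proof}
{\em Step 1: reduction to a layer.} Let $R_*$ be the smallest radius such that $q=0$ on $(R_*,R)$, and suppose that $R_*>0$. For large $\kappa$ the matrices $\Phi(R_*)$ and $\tilde\Phi(R_*)$ are invertible, because a null vector would give a Dirichlet eigenstate on $(0,R_*)$ of energy $-\kappa^2$. The hypothesis thus holds with $R_*$ in place of $R$. It is therefore enough to prove that $q$ vanishes on some interval $(R-\delta,R)$.

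{\em Step 2: an auxiliary solution.} Put $x=R-r$ and $b=R/2$; primes now denote $d/dx$. Set
\[
s={\rm diag}(\sqrt{2\mu_i}),\qquad w_{ij}=s_i+s_j,\qquad s_-=\min_i s_i,\qquad w_+=\max_{ij}w_{ij}.
\]
Let $A=C^{-1}V$ for $0\le x\le b$. In the auxiliary problem $A$, $\tilde A$ and $q$ are set to zero for $x>b$.

We solve $\Psi''=(\kappa^2s^2+A)\Psi$ in the form $\Psi'=-(\kappa s+B)\Psi$, $\Psi(0)=1$. This requires $B'=\kappa(sB+Bs)+B^2-A$, which follows from
\begin{equation}
B=J[A-B^2],\qquad J[G]_{ij}(x)=\int_0^\infty e^{-\kappa w_{ij}y}\,G_{ij}(x+y)\,dy .
\label{riccati}
\end{equation}

Let ${\cal A}$ be the Banach algebra of matrix Laplace transforms
\[
f(\kappa)=\int_0^\infty e^{-\kappa\alpha}\hat f(\alpha)\,d\alpha\quad(\kappa\ge\kappa_0),\qquad
\|f\|=\sum_{ij}\int_0^\infty e^{-\kappa_0\alpha}|\hat f_{ij}|\,d\alpha .
\]
Let ${\cal B}$ be the space of bounded continuous ${\cal A}$-valued functions of $x\ge0$. The kernel of $J[A]_{ij}$ is $A_{ij}(x+\alpha/w_{ij})/w_{ij}$, so $J[A]\in{\cal B}$ with norm $O(1/\kappa_0)$. As an operator on ${\cal B}$, $J$ has norm at most $1/(2s_-\kappa_0)$.

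For large $\kappa_0$, Eq.~(\ref{riccati}) is therefore a contraction on the unit ball of ${\cal B}$. Its solution gives $|\Psi(x)|\le e^{-(\kappa s_--1)x}$ in operator norm. We construct $\tilde B$ and $\tilde\Psi$ in the same way.

{\em Step 3: localization.} Let $\theta$ be smooth, equal to $1$ for $x\le b/2$ and to $0$ for $x\ge b$. The difference $\Phi-\theta\Psi$ vanishes at $r=R$, and
\[
(H_R+\kappa^2)(\Phi-\theta\Psi)=C(\theta''\Psi+2\theta'\Psi')=O(\kappa e^{-\kappa s_-b/2}).
\]
For large $\kappa$ the resolvent is uniformly bounded from $L^2$ to the Sobolev space $H^1$. The same estimate thus holds for $\Phi-\theta\Psi$ in $H^1$, and likewise for $\tilde\Phi-\theta\tilde\Psi$. Equation~(\ref{hardy}) and $I(\kappa)=0$ now give
\begin{equation}
\int_0^b\tilde\Psi^Tq\,\Psi\,dx=O(e^{-\tau\kappa}),\qquad\tau=s_-b/4 .
\label{small}
\end{equation}

{\em Step 4: propagation into the layer.} Define
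\[
\Delta(x)=[\tilde\Psi(x)^T]^{-1}\Big(\int_x^\infty\tilde\Psi^Tq\,\Psi\,dy\Big)\Psi(x)^{-1},\qquad
G=\tilde B^T\Delta+\Delta B .
\]
Differentiation gives $\Delta'=\kappa(s\Delta+\Delta s)+G-q$, so $\Delta=J[q-G]$. For large $\kappa_0$ this linear equation is a contraction both at fixed $\kappa$ and in ${\cal B}$. Hence $\Delta\in{\cal B}$.

A Laplace transform that is $O(e^{-\tau\kappa})$ as $\kappa\to+\infty$ has a kernel that vanishes on $(0,\tau)$ (Ref.~\cite{Simon}, Appendix~2). By Eq.~(\ref{small}), $\hat\Delta(0,\alpha)=0$ for $\alpha<\tau$. Integrating the differential equation for $\Delta$ gives
\begin{equation}
\Delta_{ij}(0)=e^{-\kappa w_{ij}x}\Delta_{ij}(x)+\int_0^xe^{-\kappa w_{ij}y}(q-G)_{ij}(y)\,dy .
\label{integrated}
\end{equation}
The kernel of the $q$ term is supported in $[0,w_{ij}x]$. Comparing kernels beyond this interval, we find for $\alpha>0$
\begin{equation}
\hat\Delta_{ij}(x,\alpha)=\hat\Delta_{ij}(0,\alpha+w_{ij}x)+\int_0^x\hat G_{ij}\big(y,\alpha+w_{ij}(x-y)\big)\,dy .
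\label{transport}
\end{equation}

Put $\delta=\tau/w_+<b$ and
\[
\rho(x)=\sum_{ij}\int_0^{\tau-w_+x}|\hat\Delta_{ij}(x,\alpha)|\,d\alpha,\qquad 0\le x\le\delta .
\]
For $\alpha<\tau-w_+x$, the first term of Eq.~(\ref{transport}) vanishes, and the second argument of $\hat G$ is below $\tau-w_+y$. The kernel $\hat G$ is a sum of two convolutions of $\hat\Delta$ with kernels whose $L^1(0,\tau)$ norm is at most $e^{\kappa_0\tau}$. Therefore
\[
\rho(x)\le2e^{\kappa_0\tau}\int_0^x\rho(y)\,dy ,
\]
and Gronwall's inequality gives $\rho=0$. It follows that $\hat G(y,\alpha)=0$ for $\alpha<\tau-w_+y$.

Finally take $x=\delta$ in Eq.~(\ref{integrated}) and compare kernels for $\alpha<w_{ij}\delta$. Only the $q$ term remains, so $q_{ij}(\alpha/w_{ij})=0$. Thus $q=0$ for $0<x<\delta$.
\end{proof}

Let $\Sigma$ be a diagonal matrix of signs. The potential $\Sigma V\Sigma$ has boundary matrix $\Sigma M\Sigma$, so Eq.~(\ref{green}) and Lemma~\ref{products} give
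\begin{equation}
\tilde M\equiv\Sigma M\Sigma\quad\Longleftrightarrow\quad\tilde V=\Sigma V\Sigma\ \text{ on }(0,R).
\label{BM}
\end{equation}

\section{$^3P_0$ model}\label{vertex}

The $^3P_0$ operator~\cite{Micu} and its damped version~\cite{Chen,TanPing} create a light pair at $\mathbf r_3,\mathbf r_4$ without moving the heavy quarks at $\mathbf r_1,\mathbf r_2$. At leading order in $m_q/m_c$ the meson centers coincide with the heavy quarks. The transition is then multiplication by
\begin{equation}
g(\mathbf r_1-\mathbf r_2)=\int d^3r_3\,d^3r_4\;\phi^*(\mathbf r_1-\mathbf r_4)\,\bar\phi^*(\mathbf r_3-\mathbf r_2)\;t(\mathbf r_1,\mathbf r_2,\mathbf r_3,\mathbf r_4).
\end{equation}
Here $\phi$ and $\bar\phi$ are the meson wave functions, and $t$ is the pair-creation amplitude with any damping factors. Projection on spin, flavor, color and partial waves gives the functions $g_j(r)$.

Equation~(\ref{H}) thus contains the model of Ref.~\cite{TanPing} with its vertex taken at this order, as well as the models of Refs.~\cite{Bruschini,Brambilla}. In each case the rapidly decreasing tail of $g$ must be cut at some radius. The form of $t$ plays no role below.

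\section{Unquenched quark model}\label{uqm}

We now join the interior to the exterior. Write
\begin{equation}
M=\begin{pmatrix}a&v^T\\ v&M_o\end{pmatrix},
\end{equation}
where $a$ is the $c\bar c$ entry. By Eq.~(\ref{BM}) with $\tilde V=V$ and $\Sigma_0={\rm diag}(-1,1,\dots,1)$, the vector $v$ vanishes identically only if $g=0$.

Lemma~\ref{transc} gives $m-a\not\equiv0$. We call an energy {\em exceptional} if it is one of the $e_n$, a pole of $m$, or a zero of $m-a$. A bounded interval contains finitely many exceptional energies.

At any other energy, consider a solution that is regular at the origin and has a square-integrable $c\bar c$ component. Matching this component at $R$ gives $a\psi_0+v^T\psi_o=m\psi_0$. Eliminating $\psi_0(R)$, we obtain
\begin{equation}
C_o\psi_o'(R)=F(E)\,\psi_o(R),\qquad F=M_o+\frac{vv^T}{m-a}.
\label{F}
\end{equation}

For $E>\max_jT_j$, let $f_\pm$ be the exterior matrix solutions in the meson channels with
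\[
f_\pm\sim{\rm diag}\big(\sqrt{\mu_j/k_j}\;e^{\pm i(k_jr-l_j\pi/2)}\big),\qquad k_j^2=2\mu_j(E-T_j).
\]
They exist by (A3) and do not involve $U$. The scattering solutions are $f_--f_+S$. Evaluating at $R$,
\begin{equation}
S=(C_of_+'-Ff_+)^{-1}(C_of_-'-Ff_-),\qquad
F=C_o(f_-'-f_+'S)(f_--f_+S)^{-1}.
\label{SF}
\end{equation}
The first inverse exists because $F$ is real and symmetric: Eq.~(\ref{F}) implies zero flux, which excludes a purely outgoing solution. The second exists because Eq.~(\ref{F}) makes $\psi_o'(R)$ vanish whenever $\psi_o(R)$ does. Thus $S(E)$ and $F(E)$ are smooth functions of each other.

\section{Results and discussions}\label{results}

\subsection{Mass fits and nonlocal models}

We first show why a fit to the mass cannot decide between $70\%$ and $3\%$.

\begin{proposition}\label{mass}
Let $\psi$ be a real bound state with $0<Z<1$, and suppose that $\psi_0/|\psi_o|$ is bounded on $(0,R]$. Then every fraction in $(0,1)$ occurs, at the same energy $E_X$, in a model obeying (A1)--(A3) with the same $c\bar c$ potential and exterior data.
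\end{proposition}

\begin{proof}
On $(0,R]$ put $e=\psi_o/|\psi_o|$ and
\[
Y=\frac{\psi_0}{|\psi_o|}\big[ge^T+eg^T-(g^Te)\,ee^T\big],
\]
so that $Y\psi_o=g\psi_0$. Replace $g$ by $\lambda g$ and add $(1-\lambda^2)Y$ to the meson block of $V$. Substitution shows that $(\lambda\psi_0,\psi_o)$ is an eigenstate of energy $E_X$. Its $c\bar c$ fraction is $\lambda^2Z/(1-Z+\lambda^2Z)$.
\end{proof}

For example, $\lambda^2\simeq0.014$ turns $69.5\%$ into $3\%$ without changing $E_X$ or any bare charmonium mass.

If arbitrary nonlocal forces are allowed, even the complete $S$ matrix is insufficient. The argument is standard~\cite{Ekstein}. Consider a unitary rotation among finitely many smooth, compactly supported functions whose meson components lie in $(0,R)$. It preserves $S$, $E_X$ and the meson probability $P_{\rm out}$ beyond $R$. It can move almost all of the remaining probability into either sector. Hence the whole interval
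\begin{equation}
0<Z<1-P_{\rm out}
\label{interval}
\end{equation}
is compatible with one $S$ matrix.

To see the size of this ambiguity, take one $S$-wave channel with no tail and a pole residue of the zero-range value. Then $P_{\rm out}=e^{-2\kappa_XR}$~\cite{Bruns}. A binding energy of 160~keV~\cite{Ji} and $R=2$~fm give $P_{\rm out}\simeq0.70$, leaving $Z$ anywhere between $0$ and $30\%$.

\subsection{Main results}

In the local model the interval (\ref{interval}) collapses to a point.

\begin{theorem}\label{main}
Let $H$ and $\tilde H$ obey (A1)--(A3) with the same exterior data, and let $g\neq0$. Suppose that $S(E)=\tilde S(E)$ at infinitely many energies in a bounded interval above the highest threshold. Then $\tilde V=V$ up to the overall sign of $g$. In particular, $X(3872)$ has the same mass, the same fraction $Z$ and the same meson-meson fractions $P_j$ in both models.
\end{theorem}

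\begin{proof}
Discard the finitely many exceptional energies. By Eq.~(\ref{SF}), the meromorphic functions $F$ and $\tilde F$ agree on a set with an accumulation point, so they agree identically. Thus
\begin{equation}
M_o+\frac{vv^T}{z-a}=\tilde M_o+\frac{\tilde v\tilde v^T}{z-\tilde a}
\label{identity}
\end{equation}
holds at $z=m(E)$. After multiplication by $(z-a)(z-\tilde a)$, each entry is a polynomial equation with coefficients in ${\cal F}$. By Lemma~\ref{transc}, Eq.~(\ref{identity}) holds with $z$ as an independent variable.

The limit $z\to\infty$ gives $\tilde M_o=M_o$. Since $g\ne0$, we have $v\not\equiv0$, so the left side has a pole at $z=a$. Its position and residue give $\tilde a=a$ and $\tilde v\tilde v^T=vv^T$. Because ${\cal F}$ is a field, $\tilde v=\pm v$ with one sign for all energies and channels.

Hence $\tilde M=M$ or $\tilde M=\Sigma_0M\Sigma_0$, and Eq.~(\ref{BM}) gives the statement about $V$. The remaining sign is the phase convention $\psi_0\to-\psi_0$, which changes no probability.
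\end{proof}

The binding energy need not be small, and neither it nor the residue is needed as input. If the meson channels are neutral and charged $D\bar D^*$, any interval above 3880~MeV suffices, however short.

Real data are finite in number and have errors. Let $E_1,E_2,\dots$ be distinct energies in a bounded interval above the highest threshold.

\begin{theorem}\label{stable}
Let $H$ be as in Theorem~\ref{main}.

(a) For every $\eta>0$ there are an integer $n$ and an $\epsilon>0$ with the following property. Let $\tilde H$ have the same exterior data and the same constant $K$, and let $|\tilde S(E_j)-S(E_j)|\le\epsilon$ for $j\le n$. Then $\tilde H$ has a bound state with $|\tilde E_X-E_X|<\eta$ and $|\tilde P_i-P_i|<\eta$ for all $i$.

(b) Let $V_t=V+\sum_{k=1}^dt_kq_k$, where the $q_k$ are linearly independent real symmetric matrices supported in $(0,R]$ and bounded by $c/r$. Among the real and imaginary parts of the entries of the $S(E_j)$ there are $d$ quantities $y=(y_1,\dots,y_d)$ such that
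\begin{equation}
|Z(t)-Z(t')|\le c\,|y(t)-y(t')|
\end{equation}
for all $t,t'$ near zero.
\end{theorem}

\begin{proof}
(a) Otherwise there are models $H^{(n)}$ that violate the conclusion although $S^{(n)}(E_j)\to S(E_j)$ for every $j$. The functions $rQ^{(n)}$ are bounded in $L^\infty(0,R)$. A subsequence converges weak-$*$ to some $r\tilde Q$, and $\tilde Q$ obeys (A1).

As $\xi$ and $\psi$ range over functions in the unit ball of $H^1(0,R)$ that vanish at the origin, the products $\xi_i\psi_j/r$ form a precompact subset of $L^1$. This follows from Eq.~(\ref{hardy}) and the compact embedding of $H^1$ in $L^2$. Weak-$*$ convergence is uniform on such a set, so the quadratic forms converge in norm.

Consequently $H^{(n)}\to\tilde H$ in the norm-resolvent sense, and $M^{(n)}(E)\to\tilde M(E)$ away from the eigenvalues of $\tilde H_R$. Equations~(\ref{F}) and (\ref{SF}) give $\tilde S(E_j)=S(E_j)$ for all but finitely many $j$. By Theorem~\ref{main}, $\tilde H$ is $H$ or $\Sigma_0H\Sigma_0$. An isolated simple eigenvalue and its projector converge under norm-resolvent convergence. The conclusion therefore holds for large $n$ in the subsequence, a contradiction.

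(b) Use only nonexceptional $E_j$. Suppose that a combination $q$ of the $q_k$ gives $\delta S(E_j)=0$ for all $j$. Then the meromorphic function
\[
\delta F=\delta M_o+\frac{\delta v\,v^T+v\,\delta v^T}{m-a}+\frac{vv^T\delta a}{(m-a)^2}
\]
vanishes identically. By Lemma~\ref{transc} its three terms vanish separately. Since $v\not\equiv0$, this gives $\delta M=0$. Lemma~\ref{products} with $\tilde V=V$ then gives $q=0$.

The differentials of the data therefore span the dual of the parameter space, and $d$ of them have an invertible Jacobian. The inverse function theorem and the smoothness of $Z(t)$ finish the proof.
\end{proof}

Part (a) says that the range of $Z$ allowed by a fit shrinks to a point as the data improve, with no parametrization of the potentials. Part (b) says that, in any finite linear basis for the potentials, the error of $Z$ is locally at most proportional to the error of the data.

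\subsection{Confinement parameters and hidden color}

The strength and the additive constant of confinement were tuned in Ref.~\cite{TanPing}. For a linear potential they need not be supplied.

\begin{proposition}\label{tension}
In Theorem~\ref{main}, allow $U=\sigma r+u_0+u(r)$ and $\tilde U=\tilde\sigma r+\tilde u_0+u(r)$, with $\sigma,\tilde\sigma>0$ and a common bounded function $u$. Suppose that each model has at most finitely many normalizable eigenstates above the highest threshold. Then $\tilde\sigma=\sigma$ and $\tilde u_0=u_0$, and the conclusion of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
If the parameters differ, we may exchange the models and enlarge $R$ so that $\tilde U\ge U+\delta$ on $r>R$ for some $\delta>0$. Equation~(\ref{SF}) still gives $F\equiv\tilde F$.

Let $H_D$ be $H$ with the meson channels restricted to $(0,R)$ by a wall, and let $n_D$ count its levels. The analog of Eq.~(\ref{resolvent}) shows that the residue of $F$ at a level is $\sum\beta\beta^T$. Here $\beta=C_o\psi_o'(R)$, and the sum runs over real orthonormal eigenstates of that level. An eigenstate with $\beta=0$ extends by zero in the meson channels to an eigenstate of $H$, so there are finitely many independent ones. Summing the ranks of the residues gives $n_D-\tilde n_D=O(1)$.

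A wall at $R$ in channel $0$ changes the count by at most one. Hence $n_D=n_R+n_0+O(1)$, where $n_R$ counts the $e_n$.

Let $e_n^0$ be the levels of $H_R$ for $Q=0$. By Eq.~(\ref{hardy}) and the min-max principle, $|e_n-e_n^0|\le\epsilon e_n^0+c/\epsilon$ for $0<\epsilon<1$. The choice $\epsilon=(e_n^0)^{-1/2}$ shows that $\sqrt{e_n}-\sqrt{e_n^0}$ stays bounded for large $n$. The $\sqrt{e_n^0}$ consist of $N+1$ sequences of rescaled Bessel zeros, with a bounded number in each unit interval. Thus $n_R-\tilde n_R=O(1)$, and so $n_0-\tilde n_0=O(1)$.

Since $\tilde n_0(\Lambda)\le n_0(\Lambda-\delta)$, the difference $n_0(\Lambda)-n_0(\Lambda-\delta)$ is bounded, and $n_0=O(\Lambda)$. But Eq.~(\ref{count}) with $L=\Lambda/2\sigma$ gives $n_0\ge c\Lambda^{3/2}$, a contradiction.
\end{proof}

Hidden-color components were left open in Ref.~\cite{TanPing}. In a constituent model, a pair of color-octet clusters is a second confined channel. We label it $8$ and assume that it obeys (A1) and is decoupled from all other channels beyond $R$, with a known potential $U_8\to\infty$. Define $m_8$ and $n_8$ as for channel $0$.

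\begin{proposition}\label{color}
Suppose that $\liminf_{\Lambda\to\infty}n_0/n_8>2$. Suppose also that neither confined channel, nor the two together, decouples from the remaining channels of $H$. Then the data of Theorem~\ref{main} determine $V$ up to the signs of $\psi_0$ and $\psi_8$. They therefore determine both $Z$ and $P_8$.
\end{proposition}

\begin{proof}
We first show that no nonzero polynomial over ${\cal F}$, of degree at most two in each variable, vanishes at $(m,m_8)$. Write such a relation as $\sum_{k\le d}p_k(m_8)m^k=0$ with $p_d\ne0$. Let $h$ be an entire function whose zeros are exactly the simple poles of $m_8$. The entire function $h^2p_d(m_8)$ is nonzero, by Lemma~\ref{transc} applied to $m_8$. It vanishes at every pole of $m$, and it is bounded by $c\,e^{c\sqrt{|E|}}|h|^2(1+|m_8|)^2$.

Since $m_8$ maps the upper half-plane into itself, $|m_8|\le c(1+|E|)^2/|{\rm Im}\,E|$. The average of $\log(1+|m_8|)$ over $|E|=\Lambda$ is thus $O(\log\Lambda)$. Jensen's formula gives
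\[
\int_1^\Lambda\frac{n_0(t)-2n_8(t)}{t}\,dt\le c\sqrt\Lambda .
\]
This contradicts the hypothesis, because $n_8(t)/\sqrt t\to\infty$.

Now let $v_0,v_8$ be the columns of $M$ that join the confined channels to the mesons, and let $M_c$ be its confined block. Equation~(\ref{F}) becomes
\[
F=M_o+(v_0\ v_8)\,[{\rm diag}(z_0,z_8)-M_c]^{-1}(v_0\ v_8)^T
\]
at $(z_0,z_8)=(m,m_8)$. By the preceding argument the inverse exists, and $F=\tilde F$ holds for independent $z_0,z_8$. For large $z_0,z_8$,
\[
F=M_o+\sum_j\frac{v_jv_j^T}{z_j}+\sum_{jk}\frac{M_{jk}\,v_jv_k^T}{z_jz_k}+\cdots .
\]
This fixes $M_o$, and it fixes each $v_j$ up to a sign. If both $v_j$ are nonzero, it also fixes $M_c$.

If, say, $v_8\equiv0$, then Eq.~(\ref{BM}) and the coupling hypothesis give $v_0\not\equiv0$ and $M_{08}\not\equiv0$. In this case
\[
F-M_o=\frac{v_0v_0^T}{z_0-M_{00}-M_{08}^2/(z_8-M_{88})},
\]
which fixes $M_{00}$, $M_{88}$ and $M_{08}^2$. In either case Eq.~(\ref{BM}) completes the proof.
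\end{proof}

For linear confinement, Weyl's law gives $n\propto\sqrt\mu\,\Lambda^{3/2}/\sigma$. The color factor $\boldsymbol\lambda_i\cdot\boldsymbol\lambda_j$ gives $\sigma_8/\sigma_0=9/4$. With the quark masses of Ref.~\cite{TanPing},
\[
\frac{n_0}{n_8}\to\frac94\sqrt{\frac{m_c}{m_c+m_q}}=\frac94\sqrt{\frac{1710}{2023}}\simeq2.07,
\]
so the condition holds. It fails for quadratic confinement, which Theorems~\ref{main} and \ref{stable} do cover.

\subsection{Comparison and limitations}

Table~\ref{compare} compares these results with earlier determinations. They do not contradict Ref.~\cite{Nagahiro}, whose equivalent models are not of the form (\ref{H}). They show that locality and confinement are enough to remove the arbitrariness of $Z$.

\begin{table}[h]
\caption{What different inputs imply for the $c\bar c$ fraction.}\label{compare}
\begin{tabular}{lll}\hline
Input & Assumption on short-range forces & Outcome\\ \hline
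Masses~\cite{TanPing,Brambilla} & chosen shapes & $69.5\%$ or about $3\%$\\
Threshold parameters~\cite{Weinberg} & range much less than $1/\kappa_X$ & error of order $\kappa_XR$\\
Phase shift~\cite{Li,Ji} & non-pole term neglected & approximate, $(3\pm2)\%$\\
Pole residue or full $S$~\cite{Bruns,Ekstein} & finite range & the interval (\ref{interval})\\
$S$ on an interval (this work) & local, any shapes & one exact value\\ \hline
\end{tabular}
\end{table}

We do not obtain a new numerical value of $Z$. That requires the full $1^{++}$ $S$ matrix of the retained channels, from experiment or from the lattice.

The constants in Theorem~\ref{stable} have not been estimated. They may be large, because the proof uses analytic continuation to high energies. For the same reason the theorems concern the Hamiltonians (\ref{H}), and they do not bound the error made in replacing QCD by such a model. The $D^*$ width, hidden-charm decays, nonlocal corrections of order $m_q/m_c$, and an uncut tail of $g$ lie outside the assumptions.

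\section{Summary}\label{summary}

We have studied whether the composition of $X(3872)$ can be determined without choosing the short-range potentials of an unquenched quark model. A fit to the mass cannot do this: the same mass and the same bare spectrum are compatible with $70\%$ and with $3\%$ charmonium.

Meson-meson scattering can. For local forces and pair creation of finite range, the $S$ matrix on any interval above the thresholds, together with the long-distance forces, fixes the $c\bar c$ potential, the pair-creation vertex and the meson-meson potentials. All probability fractions then follow with no range correction, and they depend continuously on the data. Under the conditions of Propositions~\ref{tension} and \ref{color}, respectively, the same holds with unknown parameters of linear confinement or with a hidden-color channel.

The next steps are to estimate the stability constants and to apply the method to lattice amplitudes in the $1^{++}$ channel.

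\end{document}
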